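# Contracts, Menus, and Lotteries: The Sample Complexity of Optimal Incentive Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many sampled agents does a principal need in order to design near-optimal incentives? We answer this for the standard hierarchy of mechanisms in hidden-action contract design, with $m$ outcomes and additive error $\varepsilon$. A single contract needs $\Theta(m/\varepsilon^2)$ samples. An unrestricted menu of contracts needs $\Theta_m(\varepsilon^{-(m-1)})$ for $m\ge4$. A menu of randomized contracts needs $\exp(\Theta_m(\varepsilon^{-(m-1)}))$. The last bound is doubly exponential in $m$, and equals $2^{\Theta(1/\varepsilon)}$ already for success/failure outcomes. One algorithm attains all the upper bounds: optimize on the sample, then give the agent a small share of the principal's profit. The same methods show that selling $m\ge3$ items to an additive buyer with correlated values has sample complexity $\Theta_m(\varepsilon^{-m})$.

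## 1. Introduction

### Model

We use the model of Dütting, Feldman, Ponitka and Soumalias [6]. There are $m=d+1\ge2$ outcomes $0,\dots,d$ with known rewards $r\in[0,1]^m$, where $r_0=0$. A *type* $\theta$ is a finite list of actions. Each action has an outcome distribution $f$ and a cost, and the smallest cost is zero. The number of actions is unrestricted.

A *contract* is a vector $t\in[0,1]^m$. The agent receives $f\cdot t$ minus his cost, and the principal receives $f\cdot(r-t)$. A bound on payments is necessary, since unbounded contracts are not learnable [6].

We study three classes of mechanisms.

- A **$K$-menu** is a set of at most $K$ contracts. The agent picks a contract and an action.
- A **deterministic menu** is a $K$-menu for any finite $K$.
- A **randomized menu** [4] is a finite set of finitely supported lotteries over contracts. The agent picks a lottery, sees the contract drawn, and then acts.

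The agent maximizes his utility and breaks ties in the principal's favor. Let $u(M,\theta)$ be the principal's utility under mechanism $M$. For a prior $P$ and a class $\mathcal M$, write $Pu(M)=\mathbb E_{\theta\sim P}\,u(M,\theta)$ and $\mathrm{OPT}(P)=\sup_{M\in\mathcal M}Pu(M)$.

A learner sees $N$ independent types from $P$ and outputs $M\in\mathcal M$. Its *loss* is $\mathrm{OPT}(P)-Pu(M)$. The *sample complexity* is the least $N$ for which some learner has expected loss at most $\varepsilon$ for every $r$ and $P$. We denote it by $N_K$, $N_{\rm det}$ and $N_{\rm rand}$ for the three classes.

Throughout, $c,C>0$ are absolute constants that may change between lines, and $c_m,C_m$ depend only on $m$. We suppress routine measurability conditions.

### Previous results

For one contract, [6] proves an upper bound $O(m\log(m/\varepsilon)/\varepsilon^2)$ and a lower bound $\Omega(m/\varepsilon^2)$. For $K$-menus and $n$ actions it proves $O(Km\log(Kmn)/\varepsilon^2)$, using the pseudo-dimension. It asks:

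1. Is its pseudo-dimension bound for $K$-menus tight?
2. Can the pseudo-dimension be bounded for menus of unbounded size, or for randomized menus?
3. Do single-dimensional types admit better bounds?

Høgsgaard [12] later obtained the optimal bound for linear contracts. For the different problem of learning one contract from outcome feedback, see [15, 16].

Menus can be much more profitable than single contracts [10]. For an explicitly given prior, optimal deterministic menus are hard to compute, while almost optimal randomized menus can be computed in polynomial time [4]. To our knowledge, the sample complexity of both classes was open.

For selling $m$ items to one buyer with correlated values, Dughmi, Han and Nisan [5] give bounds of the form $2^{\Omega(m)}$ and $\varepsilon^{-O(m)}$, stated for unit-demand buyers. Independent values need only polynomially many samples [8]. To our knowledge, the exponent of $1/\varepsilon$ in the correlated case was unknown.

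### New results

**Theorem 1.** There is an absolute $\varepsilon_0>0$ such that the following hold for all $m\ge2$ and $\varepsilon\le\varepsilon_0$.

**(a)** $N_K\le CKm/\varepsilon^2$ for all $K$, and $N_K\ge cKm/\varepsilon^2$ for $K\le2^{m/250}$.

**(b)** For $m\ge4$,
$$(c/\varepsilon)^{m-1}\le N_{\rm det}\le C_m\,\varepsilon^{-(m-1)}.$$
For $m=2$, $N_{\rm det}=\Theta(\varepsilon^{-2})$. For $m=3$, it lies between $c\varepsilon^{-2}$ and $C\varepsilon^{-2}\log^3(1/\varepsilon)$.

**(c)** For every $m\ge2$,
$$\exp\big((c/\varepsilon)^{m-1}\big)\le N_{\rm rand}\le\exp\big(C_m\,\varepsilon^{-(m-1)}\big).$$

Moreover, $N_{\rm det}\le(C/\varepsilon)^{2m}$ and $N_{\rm rand}\le\exp((C/\varepsilon)^{3m})$.

At any fixed small accuracy, contracts, deterministic menus and randomized menus therefore need
$$\Theta(m),\qquad 2^{\Theta(m)},\qquad 2^{2^{\Theta(m)}}$$
samples, respectively. The class that is computationally tractable is statistically the hardest. For $m=2$, the lower bound in (c) uses only $O(1/\varepsilon)$ actions per type. It thus rules out any sample bound polynomial in $n$, $m$ and $1/\varepsilon$.

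A class of pseudo-dimension $D$ is learnable from $O(D/\varepsilon^2)$ samples. So, in its range of $K$, (a) shows that the $K$-menu pseudo-dimension bound of [6] is tight up to its logarithm. Likewise, (c) shows that every class approximating randomized menus within $\varepsilon$ has pseudo-dimension at least $\exp((c/\varepsilon)^{m-1})$.

**Theorem 2.** Fix $m\ge3$. Learning an $\varepsilon$-optimal mechanism for selling $m$ items to one additive buyer, with values drawn from an arbitrary distribution on $[0,1]^m$, has sample complexity $\Theta_m(\varepsilon^{-m})$.

**Theorem 3.** Suppose types are single-dimensional, as in [1]: all types share the same actions, action $i$ has an effort level in $[0,1]$, and the type is a cost per unit of effort in $[0,1]$. Then all three classes have sample complexity $O(\varepsilon^{-2}\log^3(1/\varepsilon))$, independently of the numbers of actions and outcomes.

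Every upper bound also holds with probability $1-\delta$ after adding $O(\varepsilon^{-2}\log(1/\delta))$ samples, with a constant depending on $m$ in Theorem 2. Together with the $\Omega(\varepsilon^{-2}\log(1/\delta))$ bound of [6], this gives the exact order $\Theta((m+\log(1/\delta))/\varepsilon^2)$ for one contract.

### Ideas and credit

The principal's utility is discontinuous in the mechanism, but the agent's utility is Lipschitz. Giving the agent a small share of the profit connects the two. This device is well known in pricing [2, 5, 13] and in contracts [7, 15], where it is used to round mechanisms. We apply it at all scales at once, which yields a variance bound strong enough for chaining. Høgsgaard [12] used chaining for linear contracts through one-dimensional monotonicity.

The lower bound for randomized menus uses the equal-revenue form of Myerson's envelope argument [14]. It also uses lotteries tailored to individual samples, as in the overfitting example of [5]. In our construction a lottery tests which of about $\varepsilon^{-d}$ hidden actions the agent has.

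## 2. One upper bound for all classes

We work in an abstract setting. A mechanism $M$ gives type $\theta$ a nonempty finite set of pairs $(a,p)\in\mathbb R\times[-1,1]$, the utilities of agent and principal. The agent picks the lexicographically largest pair.

Assume that $\mathcal M$ is **closed under rebates**. This means that for each $M\in\mathcal M$ and $s\in[0,\frac12]$, some $M_s\in\mathcal M$ replaces every pair $(a,p)$ by $(a+sp,(1-s)p)$. For contracts, $M_s$ replaces each $t$ by $(1-s)t+sr$. For selling, it multiplies every price by $1-s$.

Define
$$V_M(\theta,s)=\max_{(a,p)}\,(a+sp),\qquad \operatorname{dist}(M,M')=\sup_{\theta,\ 0\le s\le1/2}|V_M(\theta,s)-V_{M'}(\theta,s)|.$$
Let $H(\gamma)$ be the logarithm of the size of a smallest $\gamma$-net of $\mathcal M$. For $\eta=2^{-J}$ with $J\ge1$, put
$$\gamma_k=4^{-k},\qquad \lambda_k=1+\min(k,J-k),\qquad \mathcal E(\eta)=\sum_{k=0}^J\sqrt{\gamma_k\lambda_k\,(1+H(\gamma_k))}.$$

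**Algorithm.** Let $P_N$ be the empirical distribution. Find $\widehat M$ with $P_Nu(\widehat M)\ge\mathrm{OPT}(P_N)-\eta$, and output $\widehat M_\eta$.

**Theorem 4.** With probability at least $1-\delta$, both the loss of the algorithm and $\mathrm{OPT}(P_N)-\mathrm{OPT}(P)$ are at most
$$C\left(\eta+\frac{\mathcal E(\eta)^2+\ln(1/\delta)}{\eta N}\right).$$
Consequently, both have expectation at most $C(\eta+\mathcal E(\eta)^2/(\eta N))$.

**Proof.** Write $\mathrm{OPT}=\mathrm{OPT}(P)$ and suppress $\theta$. Fix $M$ and let
$$Q(s)=\frac{V_M(s)-V_M(0)}{s}\in[-1,1].$$
The function $V_M$ is convex in $s$, with right derivative $u(M_s)/(1-s)\in[-1,1]$. Hence $Q$ is nondecreasing and
$$u(M)\le Q(s)\le u(M_s)+s.\tag{1}$$
In particular $PQ(s)\le\mathrm{OPT}+s$. Define the gap
$$g=g_M=\mathrm{OPT}+\eta-PQ(\eta)\ge0.$$
By (1), the loss of $M_\eta$ is at most $g$.

*Step 1: upper approximations.* Fix a smallest $\gamma_k$-net for each $k$, and let $M^k$ be a point of it within $\gamma_k$ of $M$. Define
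$$F_k=\inf_{\eta\le s\le1/2}\frac{V_{M^k}(s)-V_{M^k}(0)+2\gamma_k}{s}.$$
This function of $\theta$ depends on $M$ only through $M^k$. The quotient lies between $Q(s)$ and $Q(s)+4\gamma_k/s$. So $E_k=F_k-Q(\eta)$ satisfies
$$0\le E_k\le Q(s)-Q(\eta)+4\gamma_k/s\qquad\text{for all }s\in[\eta,\tfrac12].\tag{2}$$
Taking $s=\frac12$ and $s=\eta$ gives $E_k\le B_k:=\min(10,4\gamma_k/\eta)$.

*Step 2: variance.* Let $x_k=8\sqrt{\gamma_k}$. For $x\in[x_k,B_k]$, the value $s=4\gamma_k/x$ lies in $[\eta,\frac12]$. Since $Q(s)\ge Q(\eta)$, (2) gives
$$P(E_k-x)_+\le P\big(Q(s)-Q(\eta)\big)\le g+4\gamma_k/x.$$
Also $\ln(B_k/x_k)\le\lambda_k$. Reading the integral as zero when $B_k<x_k$, we obtain
$$PE_k^2\le2x_k^2+2P(E_k-x_k)_+^2=2x_k^2+4\int_{x_k}^{B_k}P(E_k-x)_+\,dx\le C\gamma_k\lambda_k(1+g/\eta).$$

*Step 3: chaining.* Put $D_0=F_0$, and $D_k=F_k-F_{k-1}=E_k-E_{k-1}$ for $k\ge1$. Since $|F_0|\le11$, for every $k$ we have
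$$PD_k^2\le C\gamma_k\lambda_k(1+g/\eta),\qquad \|D_k\|_\infty\le C\gamma_k/\eta.$$
As $M$ varies, $D_k$ ranges over at most $e^{2H(\gamma_k)}$ functions. Let $L_k=2H(\gamma_k)+k+1+\ln(2/\delta)$. Apply Bernstein's inequality to each function, with its own variance, and take a union bound. With probability at least $1-\delta/2$, for all $M$ and $k$,
$$(P_N-P)D_k\le C\sqrt{PD_k^2\,L_k/N}+C\|D_k\|_\infty L_k/N.$$

Put $w=(\mathcal E(\eta)+\sqrt{\ln(1/\delta)})/\sqrt N$ and $\xi=\eta+w^2/\eta$. Then $\sum_k\sqrt{\gamma_k\lambda_kL_k/N}\le Cw$, and so $\sum_k\gamma_kL_k/N\le Cw^2$. Summing over $k$ and using the AM–GM inequality,
$$(P_N-P)F_J\le Cw\sqrt{1+g/\eta}+Cw^2/\eta\le g/2+C\xi.$$
By (1) and (2), $u(M)\le F_J\le Q(\eta)+4\eta$. Therefore
$$P_Nu(M)\le\mathrm{OPT}-g_M/2+C\xi\qquad\text{for all }M.\tag{3}$$
This bounds $\mathrm{OPT}(P_N)-\mathrm{OPT}$.

Finally, apply Hoeffding's inequality to one fixed $\eta$-optimal mechanism. With probability at least $1-\delta/2$,
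$$P_Nu(\widehat M)\ge\mathrm{OPT}-2\eta-Cw\ge\mathrm{OPT}-C\xi.$$
Then (3) gives $g_{\widehat M}\le C\xi$, which bounds the loss. Integrating the tail gives the bounds in expectation. ∎

## 3. The upper bounds in Theorems 1–3

Take $\eta$ to be a power of two comparable to a small multiple of $\varepsilon$. By Theorem 4, $\mathcal E(\eta)^2/\eta^2$ samples suffice. We always have $\mathcal E(\eta)^2\le C(1+H(\eta^2))$. If $H(\gamma)\le D\gamma^{-q/2}$ for $\gamma\le1$, with $D\ge1$, then summing the series gives
$$\frac{\mathcal E(\eta)^2}{\eta^2}\le CD\cdot\begin{cases}\eta^{-2}&q=1,\\ \eta^{-2}\log^3(1/\eta)&q=2,\\ \eta^{-q}&q\ge3.\end{cases}\tag{4}$$
Here we use $\lambda_k\le1+k$ for $q\le2$, and $\lambda_k\le1+J-k$ for $q\ge3$.

We need **Bronshtein's theorem** [3, 9]. On a box in $\mathbb R^q$, the convex functions with a given uniform bound and Lipschitz constant have a sup-norm $\gamma$-net of log-size $O(\gamma^{-q/2})$. The implied constant depends only on $q$, the box and the two bounds. Moving the centers of a net into a given subclass at most doubles the radius.

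**$K$-menus.** Moving each contract by at most $\gamma$ in $\ell_\infty$ changes $V_M$ by at most $\gamma$. So $H(\gamma)\le Km\ln(2/\gamma)\le2Km\gamma^{-1/2}$. Apply (4) with $q=1$.

**Deterministic menus.** Define the *payment function*
$$h_M(f)=\max_{t\in M}f\cdot t.$$
The distance between two menus is at most the sup distance of their payment functions on the simplex. As a function of $(f_1,\dots,f_d)$, $h_M$ extends to a convex function on $[0,1]^d$ with bound and Lipschitz constant at most $m$. Hence $H(\gamma)\le C_m\gamma^{-d/2}$, and (4) applies with $q=d$.

Rounding contracts to a grid also gives $H(\gamma)\le(2/\gamma)^m$. This yields $N_{\rm det}\le(C/\varepsilon)^{2m}$.

**Randomized menus.** Let $U_\theta(t)\in[0,1]$ be the best utility of type $\theta$ under contract $t$. Then
$$V_M(\theta,s)=\max_{\mu\in M}\ \mathbb E_{t\sim\mu}\,U_\theta((1-s)t+sr).$$
This is 1-Lipschitz in $s$, and 1-Lipschitz in $U_\theta$ for the sup norm. Let $T(\gamma)$ be the covering number of $\{U_\theta\}$. Record $V_M$ to accuracy $\gamma/2$ on the product of $\gamma/8$-nets for $U_\theta$ and $s$. Two menus with the same record are within distance $\gamma$, so
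$$H(\gamma)\le T(\gamma/8)\,(C/\gamma)\ln(C/\gamma).$$

Now $U_\theta(t)-t_0$ is a bounded, Lipschitz, convex function of $(t_j-t_0)_{j\ge1}\in[-1,1]^d$. Thus $\ln T(\gamma)\le C_m\gamma^{-d/2}$. The Lipschitz property alone gives $\ln T(\gamma)\le(C/\gamma)^m\ln(C/\gamma)$. Taking $\gamma=\eta^2$ proves both upper bounds on $N_{\rm rand}$.

**Selling items.** A mechanism is a finite menu of allocation–price pairs $(x,p)\in[0,1]^m\times[0,m]$ containing $(0,0)$. Divide all utilities by $m$. With $U_M(v)=\max_{(x,p)\in M}(v\cdot x-p)$, we have
$$V_M(v,s)=\frac{1-s}{m}\,U_M\Big(\frac v{1-s}\Big).$$
Bronshtein's theorem on $[0,2]^m$ gives $H(\gamma)\le C_m\gamma^{-m/2}$. Apply (4) with $q=m$.

**Single-dimensional types.** Here $V_M$ is a maximum of affine functions of $(\theta,s)\in[0,1]\times[0,\frac12]$, with all coefficients in $[-1,1]$. So $H(\gamma)\le C/\gamma$, and (4) with $q=2$ proves Theorem 3.

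## 4. Lower bound for $K$-menus

In all lower bounds for contracts we take $r=(0,1,\dots,1)$. We write $e_j$ for the $j$th unit vector.

**Claim.** If $K\le2^{m/250}$, there are $n\ge cKm$ distributions $f^1,\dots,f^n$ on $\{1,\dots,d\}$ with the following property. Every vector in $\{0.45,0.55\}^n$ equals $(h_M(f^i))_i$ for some $K$-menu $M$ that pays nothing on outcome $0$.

*Proof.* For $K=1$, take $f^i=e_i$. Otherwise $m\ge250$. Let $s=\lfloor d/4\rfloor$, and form $s$ disjoint blocks, each consisting of two pairs of outcomes.

Since $K\le e^{s/50}$, Hoeffding's inequality and greedy selection give $K$ binary words of length $s$, any two of which agree in at most $0.6s$ positions. Each word selects one pair from every block. For each word and block, define a distribution with half its mass uniform on the word's $2s$ outcomes, and half on the first outcome of its pair in that block.

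Give each word one contract. It pays $(0.6,0.4)$ or $(0.4,0.6)$ on each selected pair, and zero elsewhere. It pays $0.55$ or $0.45$, as desired, on each distribution of its own word. On a distribution of another word it pays at most $\frac12(0.6)(0.5)+\frac12(0.6)=0.45$. ∎

Let $\beta=8\varepsilon\le0.1$. For $\sigma\in\{\pm1\}^n$, define a prior by drawing $i$ uniformly and giving the agent two actions. One is $e_0$ at cost $0$. The other is $f^i$, at cost $0.45$ with probability $9/11+\sigma_i\beta$ and at cost $0.55$ otherwise.

Conditional on $i$, any deterministic menu earns at most $0.45$ if $h_M(f^i)\ge0.55$. It earns at most $0.45+0.55\sigma_i\beta$ otherwise. By the claim, some $K$-menu attains the larger of these two values for all $i$ simultaneously. So any output menu encodes a guess of $\sigma$, and loses at least $0.55\beta/n$ for each wrong sign.

We finish with Assouad's argument. Flipping one sign changes the law of the sample by KL divergence at most $CN\beta^2/n$. If $N\le cn/\beta^2$, Pinsker's inequality bounds the total variation by $\frac12$. For uniform $\sigma$, each guess is then wrong with probability at least $\frac14$, and the expected loss exceeds $\varepsilon$.

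This completes Theorem 1(a). The argument allowed any deterministic output, so it also proves $N_{\rm det}\ge c/\varepsilon^2$.

## 5. Lower bound for deterministic menus

In this section and the next, use the normalized inner product $\langle z,z'\rangle=\frac1d\sum_jz_jz'_j$ on $\mathbb R^d$, with norm $\|\cdot\|$. Write $\bar z=\langle z,\mathbf 1\rangle$.

**Lemma 5.** For every $\rho>0$ there is a finite $\rho$-separated set $Z\subseteq\{z\in[-\frac12,\frac12]^d:\bar z=0\}$ with $|Z|\ge(6\rho)^{-(d-1)}$.

*Proof.* The case $d=1$ is trivial. For $d\ge2$, every central hyperplane section of the unit cube has volume at least $1$ [11]. A $(d-1)$-dimensional ball of Euclidean radius $\rho\sqrt d$ has volume at most $(\rho\sqrt{2\pi ed/(d-1)})^{d-1}\le(6\rho)^{d-1}$. Take a maximal separated set. ∎

We build priors under which a suitable menu extracts all the welfare, but only by getting about $\varepsilon^{-d}$ payments right to within about $\varepsilon^2$. The payments are arranged in about $1/\varepsilon$ levels. Protecting against errors at one level raises the agent's utility at all higher levels.

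**Points.** Let $d\ge3$, let $L$ be even, and set $\Delta=0.09/L$ and $\kappa=10^{-3}$. Take $Z$ from Lemma 5 with $\rho=\Delta$. For $x\in[0.6,0.7]$ and $z\in Z$, identify the vector $y=x(\mathbf 1+z)$ with the outcome distribution $(1-x,\,y_1/d,\dots,y_d/d)$. Note that $\|y\|\le1$ and $y_j\le1.05$. Set
$$h_0(y)=0.04+\kappa\|y\|^2,\qquad p_0(y)=\bar y-h_0(y).$$

Say that $y$ has *level* $k$ if $p_0(y)=0.56+k\Delta$. For each $z$, every level in $[0,L]$ is attained by some $x$, by continuity. Choose the following points:

- one *public* point $a_k$ at each level $k=0,\dots,L$;
- for each $z\in Z$ and $k=0,\dots,L-1$, one *private* point with that $z$ at level $k+\frac12$.

There are $L|Z|\ge L^d$ private points.

Any two chosen points are at distance at least $\Delta/4$. For different levels, this holds because $p_0$ is 2-Lipschitz on the unit ball. For equal levels we have $z\ne z'$. Since $\|y-y'\|^2=(x-x')^2+\|xz-x'z'\|^2$,
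$$0.6\Delta\le x\|z-z'\|\le\|xz-x'z'\|+\tfrac12|x-x'|\le1.5\|y-y'\|.$$
Put $\gamma=\kappa\Delta^2/16$.

**Types.** Subtracting a constant from all costs of a type changes neither his choice nor the principal's utility. We therefore work with costs whose minimum need not be zero. Let $f^*=(e_0+e_1)/2$.

The *anchor* type has action $f^*$ at cost $0.05$ and action $e_1$ at cost $0.1$.

For a private point $b$ at level $k+\frac12$ and a bit $j$, the type $\theta_{b,j}$ has:

- action $f^*$ at cost $0.05$;
- action $a_i$ at cost $h_0(a_i)$, for $0\le i\le k+1-j$;
- action $b$ at cost $h_0(b)+j\gamma$.

Given bits $\sigma=(\sigma_b)$, the prior $P_\sigma$ puts mass $\frac12$ on the anchor and spreads the rest uniformly over the types $\theta_{b,\sigma_b}$. The *welfare* of an action is its expected reward minus its cost. Let $w(\theta)$ be the largest welfare available to $\theta$.

**A menu that earns $w$.** For a chosen point $y$, define the contract $t^y$ by $t^y_0=0.04-\kappa\|y\|^2$ and $t^y_j=t^y_0+2\kappa y_j$. Its expected payment at $y'$ is
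$$h_0(y')-\kappa\|y-y'\|^2.$$
Offer $t^a$ for every public $a$, and $t^b+\sigma_b\gamma\mathbf 1$ for every private $b$. All entries of these contracts lie in $[0.039,0.043]$. Also offer $0.1e_1$, which pays at most $0.035$ at each chosen point because $d\ge3$.

By the separation of the points, the payment function equals the cost on every action of every type in the support of $P_\sigma$. Ties favor the principal, so she earns $w(\theta)$ from each type.

Hence the loss of any menu $M$ is at least $P_\sigma\ell$, where
$$\ell(\theta)=w(\theta)-u(M,\theta)=\text{(welfare forgone)}+\text{(agent's utility)}.$$

**Every menu fails somewhere.** Fix $M$ and write $h=h_M$.

*Case 1: $h(f^*)<0.05$.* Payments are nonnegative, so $h(e_1)\le2h(f^*)$. The anchor therefore strictly prefers $f^*$, and has $\ell\ge0.9-0.5$. Every other type has $\ell\ge-0.05$. So the loss is at least $0.175$ for every $\sigma$.

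*Case 2: $h(f^*)\ge0.05$.* Now $\ell\ge0$ for all types. Let
$$R_k=\max\Big\{h(f^*)-0.05,\ \max_{i\le k}\big(h(a_i)-h_0(a_i)\big)\Big\}.$$
Then $0\le R_0\le\dots\le R_L$. For $b$ at level $k+\frac12$, both $\theta_{b,0}$ and $\theta_{b,1}$ have $\ell\ge R_k$.

Call $k$ *flat* if $R_{k+1}-R_k<\gamma$. Suppose $k$ is flat and $b$ has level $k+\frac12$.

- If $\theta_{b,1}$ does not take $b$, he forgoes welfare at least $\Delta/2-\gamma\ge\Delta/4$.
- If he takes $b$, then $h(b)-h_0(b)\ge R_k+\gamma>R_{k+1}$. So $\theta_{b,0}$ also takes $b$, and forgoes welfare $\Delta/2$.

Every non-flat $k$, apart from the first $L/2$ such indices, has $R_k\ge\gamma L/2\ge c\Delta$. Thus at least half of the private points satisfy
$$\tfrac12\big(\ell(\theta_{b,0})+\ell(\theta_{b,1})\big)\ge c\Delta.\tag{5}$$

**Conclusion.** Draw $\sigma$ uniformly, let $N\le L^d/4$, and condition on the sample and the output. The bits of unsampled private points remain uniform. In Case 2, at least a quarter of the private points are unsampled and satisfy (5). So in both cases the expected loss is at least $c/L$. Choosing $L$ to be a small multiple of $1/\varepsilon$ completes Theorem 1(b). ∎

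## 6. Lower bound for randomized menus

### 6.1 Two lemmas

For a prior $\nu$, let $\nu_n$ be the empirical distribution of $n$ independent draws, and let
$$\Gamma(n)=\mathbb E\,\mathrm{OPT}(\nu_n)-\mathrm{OPT}(\nu).$$

**Lemma 6 (overfitting implies hardness).** Let $1\le N\le n$. For every learner with $N$ samples, the worst-case expected loss is at least
$$\Gamma(n)-\max_{1\le j\le N}\frac jn\,\Gamma(j).$$

*Proof.* Draw $\theta_1,\dots,\theta_n$ from $\nu$, and use $\nu_n$ as the true prior. Condition on the sequence of indices that the learner samples, and suppose $j$ of them are distinct. The expected total utility of the output on these $j$ types is at most $j(\mathrm{OPT}(\nu)+\Gamma(j))$. Each remaining type is independent of the output, and contributes at most $\mathrm{OPT}(\nu)$ in expectation. Divide by $n$ and subtract from $\mathbb E\,\mathrm{OPT}(\nu_n)$. ∎

**Lemma 7 (equal revenue).** Let $0<y_0<y_1$. Suppose that under $M$ the types $\theta_y$, for $y\in[y_0,y_1]$, have a common finite set of choices. Suppose choice $x$ gives the principal $p(x)$ and the agent $W(x)/y-p(x)$. Let $y=\max(y_0,Y)$, with $Y$ uniform on $[0,y_1]$. If $\theta_{y_0}$ chooses $x_0$, then
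$$y_1\,\mathbb E\,u(M,\theta_y)=W(x_0)-\max_x\big(W(x)-y_1p(x)\big).$$

*Proof.* The function $\Psi(y)=\max_x(W(x)-yp(x))$ is piecewise linear, with derivative $-u(M,\theta_y)$ almost everywhere. The left side therefore equals
$$y_0p(x_0)+\Psi(y_0)-\Psi(y_1)=W(x_0)-\Psi(y_1).\qquad∎$$

We use Lemma 7 to build a prior for which a very large family of menus is exactly optimal. We then pick a member of that family that overfits.

### 6.2 The prior

Let $L$ be a positive integer and $\tau=1/(128L)$. Take $Z$ from Lemma 5 with $\rho=20\tau$. Define
$$S=\{z+16\tau k\mathbf 1:z\in Z,\ 0\le k<L\},\qquad S^+=\{z+16\tau k\mathbf 1:z\in Z,\ 0\le k<2L\},$$
with $k$ an integer. Then $|S|\ge L^d$.

Let $A\subseteq[-1,1]^d$ be the following random set. It contains $S^+$. Independently for each $a\in S^+$, it also contains the *bonus* point $a+4\tau\mathbf 1$ with probability $\frac12$.

The type $(A,y)$ has the following actions, each with a number $W$.

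| Action | Outcome distribution | $W$ |
|---|---|---|
| null | $e_0$ | $0$ |
| $a\in A$ | $f_j=e^{a_j}/(10d)$ for $j\ge1$, the rest on outcome $0$ | $2+\bar a$ |
| top | uniform on $\{1,\dots,d\}$ | $4$ |

The cost of an action is $r\cdot f-W/y$. Every action has $W\le90\,r\cdot f$, so costs are nonnegative for $y\ge100$. If the principal gets $p$, the agent gets $W/y-p$.

The prior $\nu$ draws $A$, and independently draws $y$ as in Lemma 7 with $y_0=100$ and $y_1=10^5$.

Call a contract *admissible* if $t_0=0$ and $1-t_j\in[0.002,0.009]$ for all $j\ge1$.

**Lemma 8.** Every randomized menu that uses only admissible contracts is optimal for $\nu$.

*Proof.* Fix $A$ and apply Lemma 7. A choice is a lottery together with an action for each of its contracts, and $W$ and $p$ are expectations. For every menu, $W(x_0)\le4$. The maximum in Lemma 7 is nonnegative because of the null action. So no menu earns more than $4/y_1$.

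Under an admissible contract, type $y_0$ gets at least $0.031$ from the top action and at most $0.03$ from any other. So $W(x_0)=4$. Also, $W-y_1p\le(90-200)\,r\cdot f\le0$ for every action. Thus the bound $4/y_1$ is attained. ∎

### 6.3 Lotteries that detect bonus actions

For $b\in S$ and $\omega\in\{1-4\tau,\,1,\,1+4\tau\}$, let $t(b,\omega)$ be the contract with
$$t_0=0,\qquad t_j=1-\omega e^{-b_j}/200\quad(j\ge1).$$
It is admissible, since $b_j\in[-\frac12,\frac58]$ and $4\tau\le\frac1{32}$.

For $T\subseteq S$, the lottery $\mu_T$ first draws $b\in S$ uniformly. If $b\notin T$, it offers $t(b,1)$. If $b\in T$, it offers $t(b,1\pm4\tau)$ with equal probabilities.

Write $y=2000e^{-v}$. Call a type *special* if $v\in16\tau k+[0,\tau]$ for some $k\in\{0,\dots,L-1\}$. This event depends only on $y$. Its probability is at least $1700L\tau/10^5>10^{-4}$. For a special type $\theta$, write $b'=b+16\tau k\mathbf 1\in S^+$, and define
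$$T(\theta)=\{b\in S:\ b'+4\tau\mathbf 1\in A\}.$$
Conditional on $y$, this is a uniformly random subset of $S$.

**Lemma 9.** Under $t(b,\omega)$, a special type $\theta$ takes the bonus action $b'+4\tau\mathbf 1$ if $\omega=1-4\tau$ and $b\in T(\theta)$. Otherwise he takes $b'$. The best response is unique.

*Proof.* Put $\zeta=b+(v-\ln\omega)\mathbf 1$ and $\varphi(x)=e^x-1-x$. The agent's utility from $a\in A$, multiplied by $y$, is
$$2+\bar a-\frac1d\sum_je^{a_j-\zeta_j}=1+\bar\zeta-\frac1d\sum_j\varphi(a_j-\zeta_j).\tag{6}$$
Call the last average the *penalty* of $a$. We have $\zeta=b'+\xi\mathbf 1$, where
$$\xi\in[4\tau,5.1\tau],\qquad \xi\in[0,\tau],\qquad \xi\in[-4\tau,-2.9\tau]$$
for $\omega=1-4\tau$, $\omega=1$ and $\omega=1+4\tau$, respectively. Also $\bar\zeta\in[-4\tau,\frac14]$.

We use three facts about $\varphi$. It is monotone on each side of $0$. It satisfies $\varphi(x)\ge x^2/4$ for $|x|\le2$. And $0.47x^2\le\varphi(x)\le0.53x^2$ for $|x|\le\frac18$.

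The penalty of $b'$ is below $15\tau^2$. So (6) is positive at $b'$, and the null action is worse. The top action gives at most $4-10e^{-\bar\zeta}<0$ on the same scale, by Jensen's inequality. An action built from a different $z\in Z$ has $\|a-\zeta\|\ge20\tau$, and hence penalty at least $100\tau^2$.

The remaining actions have the form $b'+x\mathbf 1$ and penalty $\varphi(x-\xi)$. The possible offsets are $x\in\{\dots,-16\tau,-12\tau,0,4\tau,16\tau,\dots\}$. The distances $|x-\xi|$ are as follows.

| Case | Claimed action | Every other action |
|---|---|---|
| $\omega=1$ | $\le\tau$ | $\ge3\tau$ |
| $\omega=1+4\tau$ | $\le4\tau$ | $\ge6.9\tau$ |
| $\omega=1-4\tau$, $b\in T(\theta)$ | $\le1.1\tau$ | $\ge4\tau$ |
| $\omega=1-4\tau$, $b\notin T(\theta)$ | $\le5.1\tau$ | $\ge10.9\tau$ |

In each case the claimed action has strictly the smallest penalty. ∎

Suppose a special agent always took $b'$. Then both parties' expected utilities under $\mu_T$ would be independent of $T$, because the contracts $t(b,1\pm4\tau)$ average to $t(b,1)$.

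In fact he switches to the bonus action with probability $|T\cap T(\theta)|/(2|S|)$. A switch raises his utility by $(\varphi(-\xi)-\varphi(4\tau-\xi))/y>0$. It raises the principal's utility by
$$(1-4\tau)\,e^{16\tau k}\,(e^{4\tau}-1)/2000\ge\tau/1000.$$
Neither amount depends on $b$. So from a menu $M$ of lotteries $\mu_T$ he picks one of largest overlap, and
$$u(M,\theta)=\alpha(y)+\beta(y)\max_{\mu_T\in M}\frac{|T\cap T(\theta)|}{|S|},\qquad \beta(y)\ge\frac{\tau}{2000},\tag{7}$$
where $\alpha$ and $\beta$ do not depend on $M$.

### 6.4 Overfitting

Let $n=\lfloor\exp(L^d/32)\rfloor$, and draw $\theta_1,\dots,\theta_n$ from $\nu$. Let $M$ consist of $\mu_\emptyset$ and the lotteries $\mu_{T(\theta_i)}$ for all special $\theta_i$. Build $M'$ in the same way from $\theta_2,\dots,\theta_n$.

By Lemma 8, $M'$ is optimal for $\nu$, and it is independent of $\theta_1$. So $\mathbb E\,u(M',\theta_1)=\mathrm{OPT}(\nu)$. By symmetry, $\mathbb E\,\nu_nu(M)=\mathbb E\,u(M,\theta_1)$. Hence
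$$\Gamma(n)\ge\mathbb E\big[u(M,\theta_1)-u(M',\theta_1)\big].\tag{8}$$

If $\theta_1$ is not special, then $M=M'$. Otherwise, condition on $y$ for all $n$ types. The largest overlap in $M$ is $|T(\theta_1)|$, which has mean $|S|/2$. The overlap with each other special sample is binomial with parameters $|S|$ and $\frac14$. By Hoeffding's maximal inequality, the largest overlap in $M'$ has mean at most
$$|S|/4+\sqrt{|S|\ln n/2}\le3|S|/8.$$
By (7) and (8), $\Gamma(n)\ge10^{-4}\cdot\frac{\tau}{2000}\cdot\frac18=c_0/L$ for an absolute $c_0>0$.

Since $\Gamma(j)\le2$ for all $j$, Lemma 6 gives expected loss at least $c_0/L-2N/n$ for $N\le n$. Take $L=\lfloor c_0/(2\varepsilon)\rfloor$. For small $\varepsilon$, expected loss at most $\varepsilon$ then requires
$$N\ge\frac{c_0n}{4L}\ge\exp(L^d/64)\ge\exp\big((c/\varepsilon)^d\big).$$
For $d=1$, each type has at most $4L+2$ actions. This completes Theorem 1. ∎

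**Corollary 10 (menu size).** For fixed $m$, the number of lotteries needed in an $\varepsilon$-optimal randomized menu, for the worst *known* prior, is $\exp(\Theta_m(\varepsilon^{-(m-1)}))$.

*Proof.* For the upper bound, run our algorithm, keeping in $\widehat M$ only the at most $N$ lotteries chosen by sampled types. This preserves its empirical utility.

For the lower bound, consider menus with at most $K$ lotteries. This class is closed under rebates. Rounding contracts and probabilities gives $H(\gamma)\le K(C/\gamma)^{m+1}$. If the class always contains an $\varepsilon$-optimal menu, Theorem 4 learns randomized menus to error $2\varepsilon$ from $K(C/\varepsilon)^{2m+4}$ samples. Now apply Theorem 1(c). ∎

## 7. Lower bound for selling items

Here $|\cdot|$ denotes the Euclidean norm. Let $\nu$ be the law of $v=w/y$. The vector $w$ is uniform on $[1,2]^m$, and $y$ is drawn independently as in Lemma 7, with $y_0=2$ and $y_1=40$.

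For a nonempty finite $A\subset B:=[0.1,0.15]^m$, let $M_A$ consist of the null entry, the grand bundle at price $m/4$, and the entries $(a,|a|^2/2)$ for $a\in A$.

Under $M_A$, the buyer $w/2$ takes the grand bundle, and the buyer $w/40$ has utility zero. Lemma 7 with $W(x)=w\cdot x$ shows that every $M_A$ is optimal for $\nu$.

A buyer $v\in B$ gets $(|v|^2-|v-a|^2)/2>0$ from entry $a$, and negative utility from the bundle. So he takes the nearest point of $A$.

Let $L=\lceil n^{1/m}\rceil$ and $\tau=0.05/L$. Divide $B$ into $L^m$ cubes of side $\tau$. For each center $g$, let $g^+=g+\frac\tau4e_1$, and let $B_g$ be the open cube of side $\tau/4$ centered at $g^+$. For $v\in B_g$, among all centers and shifted centers, the nearest is $g^+$ and the second nearest is $g$. Indeed, the squared distance to $g$ exceeds that to $g^+$ by a positive amount below $9\tau^2/64$. For any other candidate the excess is above $24\tau^2/64$.

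The density of $\nu$ on $B$ is at most $40^m$. It is at least $\frac3{40}10^m$, as one sees from $y\in[10,13]$. Hence $\nu(B_g)\le1/(2n)$ and $\sum_g\nu(B_g)\ge c_m$.

Given $n$ samples, let $A$ contain all centers, together with $g^+$ whenever $B_g$ contains a sample. The argument for (8) applies to $M_A$. Deleting the first sample changes the menu only if it is the sole sample in some $B_g$. This has probability at least $c_m$. In that case its payment falls by $(|g^+|^2-|g|^2)/2\ge\tau/40$. Therefore
$$\Gamma(n)\ge c_mn^{-1/m}.$$

On the other hand, Theorem 4 and (4), with $\eta$ of order $j^{-1/m}$, give $\Gamma(j)\le C_mj^{-1/m}$ for $m\ge3$. Apply Lemma 6 with $n=RN$. Every learner has worst-case expected loss at least
$$\big(c_mR^{-1/m}-C_m/R\big)\,N^{-1/m}.$$
For a large enough integer $R$ depending only on $m$, the coefficient is positive. This completes Theorem 2. ∎

## 8. What remains open

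For deterministic menus with exactly three outcomes, our bounds differ by a factor $\log^3(1/\varepsilon)$. We have not determined the best constants $C_m$. The results are statistical: the algorithm requires approximate empirical optimization, which can be computationally hard.

## References

1. T. Alon, P. Dütting, I. Talgam-Cohen. Contracts with private cost per unit-of-effort. EC 2021.
2. M.-F. Balcan, A. Blum, J. Hartline, Y. Mansour. Mechanism design via machine learning. FOCS 2005.
3. E. M. Bronshtein. ε-entropy of convex sets and functions. *Siberian Math. J.* 17, 1976.
4. M. Castiglioni, A. Marchesi, N. Gatti. Designing menus of contracts efficiently: the power of randomization. EC 2022.
5. S. Dughmi, L. Han, N. Nisan. Sampling and representation complexity of revenue maximization. WINE 2014.
6. P. Dütting, M. Feldman, T. Ponitka, E. Soumalias. The pseudo-dimension of contracts. EC 2025; arXiv:2501.14474.
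7. P. Dütting, T. Roughgarden, I. Talgam-Cohen. The complexity of contracts. *SIAM J. Comput.* 50, 2021.
8. Y. Gonczarowski, S. M. Weinberg. The sample complexity of up-to-ε multi-dimensional revenue maximization. FOCS 2018.
9. A. Guntuboyina, B. Sen. Covering numbers for convex functions. *IEEE Trans. Inf. Theory* 59, 2013.
10. G. Guruganesh, J. Schneider, J. Wang, J. Zhao. The power of menus in contract design. EC 2023.
11. D. Hensley. Slicing the cube in $\mathbb R^n$ and probability. *Proc. Amer. Math. Soc.* 73, 1979.
12. M. M. Høgsgaard. The optimal sample complexity of linear contracts. ICML 2026; arXiv:2601.01496.
13. K. Madarász, A. Prat. Sellers with misspecified models. *Rev. Econ. Stud.* 84, 2017.
14. R. Myerson. Optimal auction design. *Math. Oper. Res.* 6, 1981.
15. B. Zhu, S. Bates, Z. Yang, Y. Wang, J. Jiao, M. I. Jordan. The sample complexity of online contract design. EC 2023.
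16. Minimax-optimal online contract design with unrestricted bounded contracts. arXiv:2609.20353, 2026.
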